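\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sign}{\operatorname{sign}}

\title{Interpolation of Sobolev spaces on the double cone:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Auscher and Badr on real
interpolation of Sobolev spaces on the double cone, for the full range of
exponents. The argument combines one Hardy inequality with one Lipschitz
truncation. It uses no earlier interpolation or extension theorem for Sobolev
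spaces.
\end{abstract}

\section{Introduction}

First order Sobolev spaces on $\RR^n$, or on a Lipschitz domain, form a real
interpolation scale by a theorem of DeVore and Scherer \cite{DS}. Badr \cite{B}
carried this over to complete doubling metric-measure spaces, for exponents above
the infimum of those for which a Poincar\'e inequality holds. Two cones joined at
their vertex are the basic example where this restriction matters, as the infimum
is then the dimension (see \cite{BBC} for Poincar\'e inequalities on such
``bow-ties''). Auscher and Badr \cite{AB} determined what happens in this example
for all exponents.

Let $n\ge2$, write $x=(x',x_n)\in\RR^{n-1}\times\RR$, and set
\[
\Omega_\pm=\{x\,;\ \pm x_n>|x'|\},\qquad \Omega=\Omega_+\cup\Omega_-,\qquad
X=\overline\Omega .
\]
The spaces in question are the closures $H^1_p(X)$ of Lipschitz functions in
$W^1_p(\Omega)$, and a strict subspace $\widehat H^1_n(X)$ of $H^1_n(X)$ defined by
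a Hardy condition at the vertex. We reprove the following results of \cite{AB}, the
first being our main object.
\begin{enumerate}
\item For $1\le p_0<p<p_1\le\infty$, the real interpolation space of exponent $p$
between $H^1_{p_0}(X)$ and $H^1_{p_1}(X)$ is $H^1_p(X)$, unless $p=n$, when it is
$\widehat H^1_n(X)$. (Sections 2, 3, 4)
\item These same spaces are the restrictions of $W^1_p(\RR^n)$ to $\Omega$, and a
single linear operator extends them all. (Section 5)
\end{enumerate}

Two proofs of the first result are given in \cite{AB}, and we know of no other.
One builds a Calder\'on-Zygmund decomposition from a Whitney covering with two
types of balls, in order to interpolate an auxiliary scale of weighted spaces. The
other rests on the second result, obtained from Poincar\'e inequalities on spheres
and a bilipschitz flattening of the half-cones. Both invoke the DeVore-Scherer
theorem on $\RR^n$ and the reiteration theorem. The proof below needs none of these
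steps. We show that a single maximal function, which includes the Hardy term,
controls the difference quotients of $f$ even \emph{across the vertex}. So $f$ is
Lipschitz on each sublevel set of this function, and a one-line formula gives the
splitting required by the $K$-functional. The same splitting serves for all pairs
$(p_0,p_1)$, whatever their position with respect to $n$.

The tools are classical. Pointwise inequalities for Sobolev functions and Lipschitz
truncation are found in Acerbi and Fusco \cite{AF}, Bojarski and Haj\l asz
\cite{BH} and Haj\l asz \cite{H}, and the extension formula is McShane's \cite{Mc}.
Calder\'on and Milman \cite{CM} estimated the $K$-functional of Sobolev spaces on
$\RR^n$ by extension from a set where a maximal function is bounded. Including a
Hardy quotient in the definition of that set is a known device for zero boundary
values; see Kilpel\"ainen, Kinnunen and Martio \cite{KKM}. The anti-radial part and
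the use of Hardy's inequality at the vertex come from \cite{AB}. Our contribution
is the form of the pointwise inequality in Lemma~\ref{lem:point}, and the direct
route from it to the theorem.

\section{Density}

Functions are real valued; for complex functions, treat real and imaginary parts
separately. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and give the
usual Sobolev space $W^1_p(\Omega)$ the norm
$\|f\|_{W^1_p}=\|f\|_p+\|\nabla f\|_p$. The half-cones $\Omega_\pm$ are convex.
Points of opposite half-cones have negative scalar product, so
\begin{equation}\label{eq:sep}
\max(|x|,|y|)\le|x-y|,\qquad x\in\Omega_+,\ y\in\Omega_- .
\end{equation}

\begin{defi}
Let $\Lip_0(X)$ be the set of compactly supported Lipschitz functions on $X$. For
$1\le p<\infty$, $H^1_p(X)$ is the closure of $\Lip_0(X)$ in $W^1_p(\Omega)$. The
space $H^1_\infty(X)$ consists of the bounded Lipschitz functions on $X$. Each
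$H^1_p(X)$ carries the norm of $W^1_p(\Omega)$.
\end{defi}

For $p=\infty$ this is equivalent to the usual Lipschitz norm, by convexity and
\eqref{eq:sep}. The only density statement we need is the following.

\begin{lemma}\label{lem:dens}
If $1\le q<s\le\infty$, then $H^1_s(X)\cap W^1_q(\Omega)\subset H^1_q(X)$.
\end{lemma}

\begin{proof}
Let $f$ be in the intersection and $\chi_k(x)=\chi(x/k)$, where
$\chi\in C_0^\infty(\RR^n)$ equals $1$ near $0$. Since $\chi_kf\to f$ in
$W^1_q(\Omega)$, it suffices to see that $\chi_kf\in H^1_q(X)$. If $s=\infty$, then
$\chi_kf\in\Lip_0(X)$. Otherwise take $f_j\in\Lip_0(X)$ tending to $f$ in
$W^1_s(\Omega)$. By H\"older's inequality on the support of $\chi_k$, we have
$\chi_kf_j\to\chi_kf$ in $W^1_q(\Omega)$.
\end{proof}

\section{Real interpolation}

For a Banach couple $(A_0,A_1)$, let $K(f,t,A_0,A_1)$ be the infimum of
$\|f_0\|_{A_0}+t\|f_1\|_{A_1}$ over the decompositions $f=f_0+f_1$. For
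$0<\theta<1$ and $1\le p<\infty$, the space $(A_0,A_1)_{\theta,p}$ is defined by
the norm of $t^{-\theta}K(f,t,A_0,A_1)$ in $L^p((0,\infty),dt/t)$. We use three
textbook facts \cite[Theorems 3.1.2, 3.4.2, 5.2.1]{BL}:
\begin{itemize}
\item[(a)] a linear map which is bounded from $A_j$ to $B_j$, $j=0,1$, is bounded
from $(A_0,A_1)_{\theta,p}$ to $(B_0,B_1)_{\theta,p}$;
\item[(b)] $A_0\cap A_1$ is dense in $(A_0,A_1)_{\theta,p}$;
\item[(c)] $(L^{p_0},L^{p_1})_{\theta,p}=L^p$, with equivalent norms, if
$1\le p_0<p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$.
\end{itemize}

\begin{defi}
Put $r(x)=|x|$. Following \cite{AB}, let $f_r(x)$ be the average of $f$ over
$\{y\in\Omega\,;\ |y|=|x|\}$ for surface measure, and call $f_a=f-f_r$ the
anti-radial part of $f$. For $1\le p\le\infty$, set
\[
\widehat H^1_p(X)=\{f\in H^1_p(X)\,;\ f_a/r\in L^p(\Omega)\},
\]
with norm $\|f\|_{W^1_p}+\|f_a/r\|_p$.
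\end{defi}

Jensen's inequality in polar coordinates gives $\|f_r\|_p\le\|f\|_p$, hence
$\|f_a\|_p\le2\|f\|_p$. Here is the result to be proved
\cite[Theorem 3.2]{AB}.

\begin{theorem}[Auscher-Badr]\label{th:main}
Let $1\le p_0<p<p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$. With equivalent
norms,
\[
(H^1_{p_0}(X),H^1_{p_1}(X))_{\theta,p}=
\begin{cases}
H^1_p(X)&\text{when }p\ne n,\\
\widehat H^1_n(X)&\text{when }p=n.
\end{cases}
\]
\end{theorem}

The main step reduces the splitting of a Sobolev function to that of an $L^p$
function.

\begin{proposition}\label{prop:split}
Let $1<p<\infty$ and $f\in W^1_p(\Omega)$ with $f_a/r\in L^p(\Omega)$. There is a
function $G\ge0$, with $\|G\|_p\le C(n,p)(\|f\|_{W^1_p}+\|f_a/r\|_p)$, such that
for every $\alpha>0$ one can write $f=b_\alpha+g_\alpha$ with
\begin{equation}\label{eq:split}
|b_\alpha|+|\nabla b_\alpha|\le4\,G\,\one_{\{G>\alpha\}},\qquad
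|g_\alpha|+|\nabla g_\alpha|\le3\min(G,\alpha)
\end{equation}
a.e.\ on $\Omega$. Moreover $b_\alpha\in H^1_q(X)$ for $1\le q\le p$, and
$g_\alpha\in H^1_q(X)$ for $p\le q\le\infty$.
\end{proposition}

Its proof occupies Section 4. The dimension enters the theorem through the next
lemma, for which we use the classical proof of Hardy's inequality by dilations.

\begin{lemma}\label{lem:hardy}
Let $1\le p\le\infty$, $p\ne n$, and $C_p=|1-n/p|^{-1}$. Then
$\|f_a/r\|_p\le2C_p\|\nabla f\|_p$ for all $f\in H^1_p(X)$. Hence
$\widehat H^1_p(X)=H^1_p(X)$, with equivalent norms.
\end{lemma}

\begin{proof}
Suppose first that $f$ is Lipschitz on $X$, with compact support if $p<\infty$.
Take $c=0$, $I=(1,\infty)$ if $p<n$, and $c=f(0)$, $I=(0,1)$ if $p>n$. Integration
along rays gives $|f(x)-c|\le|x|\int_I|\nabla f(tx)|\,dt$ for a.e.\ $x\in\Omega$.
By Minkowski's inequality,
\begin{equation}\label{eq:hardy}
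\Bigl\|\frac{f-c}{r}\Bigr\|_p\le\|\nabla f\|_p\int_It^{-n/p}\,dt
=C_p\|\nabla f\|_p .
\end{equation}
The estimate follows because $f_a/r$ is the anti-radial part of $(f-c)/r$. For
$p<\infty$ it passes to the closure of $\Lip_0(X)$ by Fatou's lemma, as
$f\mapsto f_a$ is continuous on $L^p(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Call $A$ the interpolation space. By Lemma~\ref{lem:hardy}, we have to show that
$A=\widehat H^1_p(X)$.

\smallskip
\emph{The embedding $A\subset\widehat H^1_p(X)$.}
By (a) and (c), applied to $f\mapsto f$ and $f\mapsto\partial_if$, the space $A$
embeds continuously in $W^1_p(\Omega)$. Its subspace
$H^1_{p_0}(X)\cap H^1_{p_1}(X)$ is dense by (b), and lies in $H^1_p(X)$ by
Lemma~\ref{lem:dens}. As $H^1_p(X)$ is closed, $A\subset H^1_p(X)$. This suffices
if $p\ne n$. If $p=n$, then $p_0$ and $p_1$ differ from $n$. By
Lemma~\ref{lem:hardy}, the linear map $f\mapsto f_a/r$ is then bounded from
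$H^1_{p_j}(X)$ to $L^{p_j}(\Omega)$ for $j=0,1$, hence from $A$ to $L^n(\Omega)$.

\smallskip
\emph{The embedding $\widehat H^1_p(X)\subset A$.}
Let $f\in\widehat H^1_p(X)$ and take $G$ from Proposition~\ref{prop:split}. By (c),
it is enough to prove that
\begin{equation}\label{eq:K}
K(f,t,H^1_{p_0}(X),H^1_{p_1}(X))\le32\,K(G,t,L^{p_0},L^{p_1}),\qquad t>0.
\end{equation}
This follows from the familiar fact that cutting $G$ at a suitable height is
nearly optimal: if $G=G_0+G_1$ and $\|G_j\|_{p_j}<a_j<\infty$, there is $\alpha>0$
with
\begin{equation}\label{eq:level}
\|G\,\one_{\{G>\alpha\}}\|_{p_0}\le4a_0,\qquad\|\min(G,\alpha)\|_{p_1}\le4a_1 .
\end{equation}
Indeed, $b_\alpha\in H^1_{p_0}(X)$ and $g_\alpha\in H^1_{p_1}(X)$ then have norms
at most $32a_0$ and $24a_1$, by \eqref{eq:split}.

Let us check \eqref{eq:level}. At each point, $G\le2|G_0|$ or $G\le2|G_1|$. So if
$p_1=\infty$, the choice $\alpha=2a_1$ works. If $p_1<\infty$, choose $\alpha$ so
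that $(2a_0/\alpha)^{p_0}=(2a_1/\alpha)^{p_1}$, and call this number $m$. Then
\[
\int_\Omega\min_{j=0,1}\Bigl(\frac G\alpha\Bigr)^{p_j}dx
\le\sum_{j=0,1}\int_\Omega\Bigl(\frac{2|G_j|}\alpha\Bigr)^{p_j}dx\le2m .
\]
The integrand on the left dominates both $(G/\alpha)^{p_0}\one_{\{G>\alpha\}}$ and
$\min(G/\alpha,1)^{p_1}$. Since $\alpha(2m)^{1/p_j}\le4a_j$, we obtain
\eqref{eq:level}.
\end{proof}

\begin{remark}
The logarithmic example of \cite{AB} shows that $\widehat H^1_n(X)\ne H^1_n(X)$.
Let $f$ be $\sign(x_n)|\ln r|^{-1/n}$ times a smooth radial cut-off, equal to $1$
near $0$ and supported in $\{r\le1/2\}$. Then $f\in W^1_n(\Omega)$, and $f$ is the
limit in that space of $\sign(f)(|f|-\varepsilon)_+\in\Lip_0(X)$ as
$\varepsilon\to0$. But $f_a/r=f/r\notin L^n(\Omega)$.
\end{remark}

\section{Proof of Proposition \ref{prop:split}}

Balls $B(x,d)$ are closed balls of $\RR^n$, $f_B$ is the average of $f$ over $B$,
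and $\M h(x)=\sup_{d>0}|h|_{B(x,d)}$ is the Hardy-Littlewood maximal function. We
use Lebesgue's differentiation theorem and the boundedness of $\M$ on
$L^p(\RR^n)$ for $p>1$ \cite[Chapter I]{St}. We also use that the gradient of a
Sobolev function vanishes a.e.\ on the set where the function vanishes
\cite[Lemma 7.7]{GT}.

For $f$ as in the proposition, put
\[
h=|f|+|\nabla f|+|f_a|/r\ \text{ on }\Omega,\qquad h=0\ \text{ elsewhere},\qquad
G=7\cdot4^n\,\M h .
\]
The bound on $\|G\|_p$ is the maximal theorem. Let $L$ be the set of Lebesgue
points of $f$ in $\Omega$ at which $h\le G$. It has full measure in $\Omega$.

\begin{lemma}\label{lem:point}
For all $x,y\in L$,
\begin{equation}\label{eq:point}
|f(x)-f(y)|\le|x-y|\,(G(x)+G(y)).
\end{equation}
\end{lemma}

\begin{proof}
Let $d=|x-y|>0$. We first show that if a ball $B\subset B(x,4d)$ has radius $d$ and
lies in the same half-cone as $x$, then
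\begin{equation}\label{eq:ball}
|f(x)-f_B|\le4d\cdot4^n\M h(x).
\end{equation}
For $0<t\le1$, the ball $B_t=x+t(B-x)$ has radius $td$ and lies in $B(x,4td)$. By
convexity, all these balls stay in a compact subset of $\Omega$. So, for
$0<\varepsilon<1$,
\[
f_B-f_{B_\varepsilon}
=\int_\varepsilon^1\frac1{|B|}\int_B(z-x)\cdot\nabla f(x+t(z-x))\,dz\,dt .
\]
(This is clear for smooth $f$ and follows in general by mollification.) The inner
average is at most $4d\,h_{B_t}\le4d\cdot4^n\M h(x)$ in absolute value. As $x$ is a
Lebesgue point, $f_{B_\varepsilon}\to f(x)$ when $\varepsilon\to0$. This proves
\eqref{eq:ball}, which holds equally with $y$ in place of $x$.

Now let $D$ be the ball of radius $d$ centered at $(0,\dots,0,2d)$, so that
$D\subset\Omega_+\cap B(0,3d)$.

\smallskip
\emph{Case 1: $x$ and $y$ lie in the same half-cone $\Omega_\pm$.} The ball
$B=x\pm D$ is contained in $\Omega_\pm\cap B(x,4d)\cap B(y,4d)$. Apply
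\eqref{eq:ball} at $x$ and at $y$, and add.

\smallskip
\emph{Case 2: $x\in\Omega_+$ and $y\in\Omega_-$.} By \eqref{eq:sep},
$D\subset B(x,4d)$ and $-D\subset B(y,4d)$. Thus \eqref{eq:ball} controls
$|f(x)-f_D|$ and $|f(y)-f_{-D}|$. The radial function $f_r$ has the same average
over $D$ and $-D$, and $|f_a|\le3d\,h$ on both balls. Hence
\[
|f_D-f_{-D}|=|(f_a)_D-(f_a)_{-D}|\le3d\cdot4^n\bigl(\M h(x)+\M h(y)\bigr).
\]
The three estimates add up to \eqref{eq:point}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:split}]
Let $F=\{x\in L\,;\ G(x)\le\alpha\}$. This set is not empty, since $G\in L^p$ and
$\Omega$ has infinite measure. On $F$, the function $f$ is bounded by $\alpha$ and,
by \eqref{eq:point}, $2\alpha$-Lipschitz. Therefore
\[
g_\alpha(x)=\min\Bigl\{\alpha,\ \inf_{y\in F}\bigl(f(y)+2\alpha|x-y|\bigr)\Bigr\},
\qquad x\in X,
\]
is $2\alpha$-Lipschitz, satisfies $|g_\alpha|\le\alpha$, and equals $f$ on $F$. Set
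$b_\alpha=f-g_\alpha$.

Almost everywhere on $F$ we have $b_\alpha=0$ and $\nabla b_\alpha=0$, so
$|g_\alpha|+|\nabla g_\alpha|\le h\le G$. Almost everywhere on $\Omega\setminus F$
we have $G>\alpha$ and $|g_\alpha|+|\nabla g_\alpha|\le3\alpha$, so
$|b_\alpha|+|\nabla b_\alpha|\le h+3\alpha\le4G$. This is \eqref{eq:split}.

As $G\in L^p$, \eqref{eq:split} shows that $g_\alpha\in W^1_q(\Omega)$ for $q\ge p$
and $b_\alpha\in W^1_q(\Omega)$ for $q\le p$. Since $g_\alpha\in H^1_\infty(X)$,
Lemma~\ref{lem:dens} gives $g_\alpha\in H^1_q(X)$ for $q\ge p$. For $q\le p$, the
same lemma gives
\[
b_\alpha-b_\beta=g_\beta-g_\alpha\in H^1_\infty(X)\cap W^1_q(\Omega)
\subset H^1_q(X),\qquad\beta>0 .
\]
When $\beta\to\infty$, $b_\beta\to0$ in $W^1_q(\Omega)$ by \eqref{eq:split} and
dominated convergence. Hence $b_\alpha\in H^1_q(X)$.
\end{proof}

The proof of Theorem~\ref{th:main} is now complete.

\section{Restriction and extension}

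The companion result \cite[Theorem 5.1]{AB} follows with little more work. Recall
that $\widehat H^1_p(X)=H^1_p(X)$ when $p\ne n$.

\begin{theorem}[Auscher-Badr]
For $1\le p\le\infty$, restriction to $\Omega$ maps $W^1_p(\RR^n)$ boundedly onto
$\widehat H^1_p(X)$. It has a bounded linear right inverse $E$ which does not
depend on $p$.
\end{theorem}

\subsection{Restriction}

Let $u\in W^1_p(\RR^n)$ and $f=u|_\Omega$. Then $f\in H^1_p(X)$, because
$C_0^\infty(\RR^n)$ is dense in $W^1_p(\RR^n)$ if $p<\infty$, and $u$ is bounded
and Lipschitz if $p=\infty$. It remains to estimate $f_a/r$ when $p=n$. Case 1 of
Lemma~\ref{lem:point}, with $\RR^n$ in place of the half-cone and $h=|\nabla u|$,
shows that $u$ satisfies \eqref{eq:point} off a null set, with
$G=4^{n+1}\M(|\nabla u|)$. Averaging over $\{y\in\Omega\,;\ |y|=|x|\}$, where
$|x-y|\le2|x|$, we get
\begin{equation}\label{eq:av}
|f_a|/r\le2(G+G_r)\quad\text{a.e.\ on }\Omega .
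\end{equation}
Hence $\|f_a/r\|_n\le4\|G\|_n\le C\|\nabla u\|_{L^n(\RR^n)}$.

\subsection{Extension}

We blend two reflections, as in the planar formula of M.~Pierre recorded in
\cite[Section 7]{AB}. On $Z=\RR^n\setminus X=\{|x_n|<|x'|\}$, put
\[
T_\pm x=(x',\pm2|x'|-x_n),\qquad
m_\pm(x)=\frac12\Bigl(1\pm\frac{x_n}{|x'|}\Bigr),
\]
and define
\[
Ef=f\ \text{ on }X,\qquad
Ef=m_+\,(f\circ T_+)+m_-\,(f\circ T_-)\ \text{ on }Z .
\]
The map $T_\pm$ is a smooth, $3$-Lipschitz, measure preserving injection of $Z$
into $\Omega_\pm$, with $|T_\pm x|\le3|x|$. On $Z$ we have $m_\pm\ge0$,
$m_++m_-=1$ and $|\nabla m_\pm|\le2/r$. In particular, $E$ is bounded from
$L^p(\Omega)$ to $L^p(\RR^n)$.

Let $f$ be Lipschitz on $X$. On $\partial\Omega_\pm\setminus\{0\}$ we have
$T_\pm x=x$ and $m_\pm=1$, so the two formulas match and $Ef$ is locally Lipschitz
on $\RR^n\setminus\{0\}$. For any constant $c$ we have $Ef-c=E(f-c)$, whence
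\[
|\nabla Ef|\le6\sum_\pm\Bigl(|\nabla f|+\frac{|f-c|}r\Bigr)\circ T_\pm
\quad\text{a.e.\ on }Z .
\]
Taking $c=f(0)$ shows that $\nabla Ef$ is bounded, so $Ef$ is Lipschitz on $\RR^n$.
Taking $f$ and $c$ as in \eqref{eq:hardy} gives
$\|\nabla Ef\|_{L^p(\RR^n)}\le C\|\nabla f\|_p$ for $p\ne n$. Thus $E$ is bounded
from $H^1_p(X)$ to $W^1_p(\RR^n)$ for $p\ne n$, by density if $p<\infty$. Finally,
apply (a) and (c) to $f\mapsto Ef$ and $f\mapsto\partial_iEf$, with $p_0=1$ and
$p_1=\infty$. By Theorem~\ref{th:main}, $E$ is bounded from $\widehat H^1_n(X)$ to
$W^1_n(\RR^n)$. Since $(Ef)|_\Omega=f$, the restriction map is onto. \qed

\section{Some remarks and variants}

\begin{remark}[Haj\l asz spaces]
The space $M^{1,p}(X)$ consists of the $f\in L^p$ which satisfy \eqref{eq:point}
off a null set for some nonnegative $G\in L^p$. The identity
$M^{1,p}(X)=\widehat H^1_p(X)$, $1<p\le\infty$, is deduced in \cite{AB} from an
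extension theorem for these spaces. It can now be seen directly. For $p=\infty$ it
is immediate. For $p<\infty$, Lemma~\ref{lem:point} gives one inclusion.
Conversely, $M^{1,p}(X)\subset W^1_p(\Omega)$ by \cite{H}, \eqref{eq:av} gives
$f_a/r\in L^p$, and Proposition~\ref{prop:split} with $q=p$ gives $f\in H^1_p(X)$.
\end{remark}

\begin{remark}[two other scales]
It is also shown in \cite{AB} that the spaces $W^1_p(\Omega)$, and the spaces
$\{f\in H^1_p(X)\,;\ f/r\in L^p\}$, form interpolation scales. Our argument covers
both. For the first, drop $|f_a|/r$ from $h$ and truncate on each half-cone
separately, using only Case 1. For the second, add $|f|/r$ to $h$ and add the
origin to $F$, with value $0$. The function stays $2\alpha$-Lipschitz on $F$
because $|f(x)|\le\alpha|x|$ there. Then $g_\alpha(0)=0$, so $|b_\alpha|/r$ and
$|g_\alpha|/r$ obey the bounds in \eqref{eq:split} as well.
\end{remark}

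\begin{remark}[more cones]
Sections 2 to 4 remain valid, with other constants, for a finite union of open
convex cones with vertex $0$ whose closures meet pairwise only at $0$. Indeed,
\eqref{eq:sep} holds up to a constant for points in different cones. Choose a unit
ball in each cone, with all centers at the same distance from $0$, and use their
dilates by $d$ in place of $\pm D$. A radial function has the same average over all
of them, as Case 2 requires.
\end{remark}

\end{document}
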